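\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dl}{\partial_\ell}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theoreme}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-solitons for water waves]{A direct construction of multi-solitons\\ for the water-waves system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ming, Rousset and Tzvetkov on solutions of the water-waves system with surface tension that converge to a sum of two solitary waves. The solution is compared directly with this sum, by means of two energy estimates. No refined approximate solution is needed.
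\end{abstract}

\maketitle

\section{Introduction}

Let a layer of perfect fluid occupy at time $t$ the plane region
$$
\Omega_t=\{(x,z)\in\R^2\,:\,-H<z<\eta(t,x)\},
$$
and move under gravity $g$ and surface tension $b$. The velocity is the gradient of a harmonic potential $\Phi$ with $\p_z\Phi=0$ on the bottom. Let $\varphi$ be the trace of $\Phi$ on the free surface, and let
$$
G[\eta]\varphi=(\p_z\Phi-\p_x\eta\,\p_x\Phi)|_{z=\eta}
$$
be the Dirichlet-Neumann operator. In the variables of Zakharov \cite{Z}, the equations of motion are
\begin{equation}\label{ww}
\left\{
\begin{aligned}
\p_t\eta&=G[\eta]\varphi,\\
\p_t\varphi&=-\frac12\varphi_x^2+\frac12\frac{(G[\eta]\varphi+\varphi_x\eta_x)^2}{1+\eta_x^2}-g\eta+b\,\p_x\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big).
\end{aligned}
\right.
\end{equation}
We are interested in solitary waves whose speed $c$, of either sign, satisfies
\begin{equation}\label{restr}
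\frac{gH}{c^2}=1+\eps^2,\qquad \beta=\frac{b}{Hc^2}>\frac13 .
\end{equation}
As usual, $\eps$ is taken small with $\beta$ in a fixed compact subset of $(1/3,\infty)$. This is the case when $g$, $H$ and $b>gH^2/3$ are fixed.

\begin{theoreme}[Amick-Kirchg\"assner \cite{AK}]\label{thAK}
For $\eps>0$ small enough, \eqref{ww} has a solution $Q_c(x-ct)$ with
$$
Q_c(x)=(\eta_c,\varphi_c)(x)=\big(H\eps^2\Theta_1(\eps x/H,\eps),\ cH\eps\,\Theta_2(\eps x/H,\eps)\big).
$$
For some $d>0$, the functions $\Theta_1(x,\eps)$ and $\p_x\Theta_2(x,\eps)$, and each of their $x$-derivatives, are $O(e^{-d|x|})$ uniformly in $\eps$. Moreover, uniformly in $x$,
$$
\Theta_1(x,\eps)=-\sech^2\Big(\frac{x}{2\sqrt{\beta-1/3}}\Big)+O(\eps^2).
$$
\end{theoreme}

Our purpose is to give a simple proof of the main result of \cite{MRT}.

\begin{theoreme}[Ming-Rousset-Tzvetkov]\label{main}
There is $\eps^*>0$ with the following property. Let $s\geq0$, let $c_1<c_2$ satisfy \eqref{restr} with parameters $\eps_1,\eps_2\in(0,\eps^*]$, and set
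$$
M(t,x)=Q_{c_1}(x-c_1t)+Q_{c_2}(x-h-c_2t).
$$
For every large enough $h$, the system \eqref{ww} has a solution $U=(\eta,\varphi)$ on $[0,\infty)$ such that $U-M\in\mathcal C_b([0,\infty);H^s(\R)\times H^s(\R))$ and
$$
|U(t)-M(t)|_{H^s}\leq Ce^{-\delta(t+h)},\qquad t\geq0,
$$
where $C,\delta>0$ do not depend on $t$ and $h$.
\end{theoreme}

For semilinear equations, the standard construction of multi-solitons goes back to Merle \cite{Merle}, Martel \cite{Martel} and Martel-Merle \cite{MM}. One solves the equation backwards from $M(T)$, estimates $U-M$ with the energy and a localized momentum as in \cite{MMT}, and lets $T\to\infty$. For \eqref{ww}, the energy norm is too weak to keep the solution alive, and the usual estimates allow higher norms to grow at a large exponential rate. This obstacle was overcome in \cite{MRT} by Grenier's method \cite{Grenier}. There $M$ is corrected to arbitrarily high order, which requires a proof that the flow linearized about $M$ grows slowly in every Sobolev space. The remainder is then treated with the quasilinear estimates of \cite{RT}. Audiard \cite{Audiard} adapted this scheme to the Euler-Korteweg system.

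We shall see that the semilinear construction can be kept, with $M$ as the only approximation. Assume that $U-M$ is exponentially small in the energy norm and bounded in a high norm. We improve these two bounds in turn.

For the first one, interpolation makes all the intermediate norms exponentially small, so that a loss of derivatives in the nonlinear terms does no harm. The conservation laws can then be used as in \cite{MMT,Martel}. They must be combined with a coercivity property which, for one wave, is due to Mielke \cite{Mielke}. We prove it directly for the sum of two waves. Subtracting from the stream function a function which is affine in $z$, as in the Serre-Green-Naghdi ansatz (see \cite{Lannes}), we write the Hessian as a square plus a \emph{local} quadratic form of KdV type. In particular, no cutoff has to be commuted with $G[\eta]$.

For the second bound, the only terms in the high-order energy identity that are not exponentially small by interpolation have coefficients localized near the solitary waves. They are absorbed by the local smoothing effect. This effect was found for capillary waves in \cite{CHS}, and was derived in \cite{ABZ} by the multiplier method of Kato \cite{Kato} and Doi \cite{Doi}, which we use too. The computation is short when it is done with the curvature and the arclength derivative, whose role in free boundary problems is known from \cite{BG,AM,SZ}.

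Apart from textbook analysis, we quote four results: Theorem~\ref{thAK}, the smoothness and shape derivative of $G[\eta]$, the local Cauchy theory with its continuation criterion, and the coercivity inequality \eqref{kdv} for the KdV soliton. No result of \cite{MRT}, \cite{RT} or \cite{Mielke} is used. The second theorem of \cite{MRT}, on transverse perturbations of one wave, is not considered here.

Section~\ref{sprel} contains the preliminaries. The interaction of the two waves is estimated in Section~\ref{serr}, and coercivity is proved in Section~\ref{scoer}. The two energy estimates occupy Sections~\ref{slow} and~\ref{shigh}. We conclude in Section~\ref{send}.

\section{Preliminaries}\label{sprel}

By scaling we take $g=H=1$, so that $c^2=(1+\eps^2)^{-1}$ and $b=\beta c^2$. We take $\eps^*$ so small that $b>1/3$ and $|\eta_c|\leq1/8$. Norms on the line are written $|\cdot|$, norms on plane domains $\|\cdot\|$, and $(\cdot,\cdot)$ is the $L^2(\R)$ pairing. The positive constants $C$ and $\delta$ may change from line to line.

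Since $\varphi_c$ does not decay, we work with $u=\p_x\varphi$. Until the last step of the proof, $U$ stands for $(\eta,u)$, and the same convention applies to $Q_c$ and $M$. We set
$$
X^r=H^{r+1}(\R)\times H^{r-\frac12}(\R).
$$
The energy space is $X^0$.

\subsection{The Dirichlet-Neumann operator and the stream function}
Let $\eta$ be Lipschitz with $|\eta|\leq1/2$. Let $\Omega$ be the fluid domain and $\Gamma$ its upper boundary; traces on $\Gamma$ are seen as functions of $x$. For $u\in H^{-1/2}$, define $\Psi=\Psi[\eta,u]\in H^1(\Omega)$, vanishing on the bottom, by
\begin{equation}\label{weak}
\int_\Omega\na\Psi\cdot\na\phi=(u,\phi|_\Gamma)\quad\text{for all $\phi\in H^1(\Omega)$ vanishing on the bottom,}
\end{equation}
and set $K[\eta]u=\Psi|_\Gamma$. By the Poincar\'e inequality and the trace theorem, $K=K[\eta]$ is well defined and symmetric, and
\begin{equation}\label{Kequiv}
C^{-1}|u|_{H^{-1/2}}^2\leq(Ku,u)=\|\na\Psi\|_{L^2}^2\leq C|u|_{H^{-1/2}}^2,
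\end{equation}
where $C$ depends only on a bound for $|\eta_x|_{L^\infty}$. The function $\Psi$ is the stream function: $(\Phi_x,\Phi_z)=(\Psi_z,-\Psi_x)$, and thus $G[\eta]\varphi=-\p_xKu$. If $\eta,u\in H^\infty$, then $\Psi\in H^\infty(\Omega)$.

To compare different domains we put $\tilde\phi(x,z)=\phi(x,(1+\eta)z-1)$ on $\cS=\R\times(0,1)$. Then \eqref{weak} becomes
\begin{equation}\label{flat}
\int_\cS P[\eta]\na\tilde\Psi\cdot\na\tilde\phi=(u,\tilde\phi|_{z=1}),\qquad
P[\eta]=\begin{pmatrix}1+\eta&-z\eta_x\\-z\eta_x&\frac{1+z^2\eta_x^2}{1+\eta}\end{pmatrix}.
\end{equation}

We write $\gamma=(1+\eta_x^2)^{-1/2}$, and $\kappa=\gamma^3\eta_{xx}$ for the curvature. The trace $(v,Z)$ of $\na\Phi$ on $\Gamma$ satisfies
\begin{equation}\label{vZ}
Z=\gamma^2(G[\eta]\varphi+u\eta_x),\qquad v=u-Z\eta_x,\qquad G[\eta]\varphi=Z-v\eta_x .
\end{equation}
The next statement is classical, see \cite[Chapter 3]{Lannes}.

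\begin{prop}\label{DN}
Let $r\geq2$. On the set $\{(\eta,u)\in H^{r+1}\times H^r:|\eta|_{L^\infty}<1/2\}$, the map $(\eta,u)\mapsto G[\eta]\varphi\in H^r$ is smooth. It is bounded on bounded subsets, and so is each of its derivatives. Moreover
$$
D_\eta(G[\eta]\varphi)\cdot\zeta=-G[\eta](Z\zeta)-\p_x(v\zeta).
$$
\end{prop}

By \eqref{flat}, $Ku$ has the same smoothness with values in $L^2$, hence with values in $H^{r+1}$. Its derivative in the direction $V=(\zeta,V_2)$ is
\begin{equation}\label{dK}
D(Ku)\cdot V=Kw+v\zeta,\qquad w=V_2-\p_x(Z\zeta).
\end{equation}

\subsection{Conservation laws and Cauchy theory}
The energy is
$$
E(U)=\int_\R\Big(\frac12uKu+\frac12\eta^2+b(\gamma^{-1}-1)\Big)dx .
$$
By \eqref{vZ} and \eqref{dK}, its gradient is $\na E(U)=(B,Ku)$, where
\begin{equation}\label{B}
B=\eta-b\kappa+\tfrac12u^2-\tfrac12\gamma^2(G[\eta]\varphi+u\eta_x)^2=\eta-b\kappa+\tfrac12(v^2-Z^2)+vZ\eta_x .
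\end{equation}
The second equation of \eqref{ww} is $\p_t\varphi=-B$. Hence $U=(\eta,u)$ solves
\begin{equation}\label{ham}
\p_tU=-\p_xS\na E(U),\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
and $E$ is conserved. The first formula in \eqref{B} gives
$$
DB\cdot V=\zeta-b\p_x(\gamma^3\zeta_x)+vV_2+Z\p_xKw+Zv_x\zeta .
$$
Therefore the Hessian of $E$ is
\begin{equation}\label{hess}
D^2E(U)(V,V)=\int_\R\big(b\gamma^3\zeta_x^2+(1+Zv_x)\zeta^2+2v\zeta V_2+wKw\big)dx .
\end{equation}
It is a bounded form on $X^0$, uniformly for $U$ bounded in $H^\infty$.

The momentum obeys the local conservation law (see \cite[Section 2]{AIT})
\begin{equation}\label{mom}
\p_t(\eta u)+\p_x\cJ=0,\qquad \cJ=\eta B-\frac12\eta^2+b(1-\gamma)+\frac12\int_{-1}^\eta(\Phi_x^2-\Phi_z^2)\,dz .
\end{equation}
Indeed, by \eqref{vZ} and \eqref{B},
$$
\p_t(\eta u)+\p_x(\eta B)=uG[\eta]\varphi+\eta_xB=\p_x\big(\tfrac12\eta^2+b\gamma\big)+vZ+\tfrac12(Z^2-v^2)\eta_x,
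$$
and the last two terms add up to $\frac12\p_x\int_{-1}^\eta(\Phi_z^2-\Phi_x^2)dz$, because $\frac12\p_x(\Phi_z^2-\Phi_x^2)=\p_z(\Phi_x\Phi_z)$.

We only need the Cauchy theory for smooth decaying potentials. The following statement is contained in \cite[Theorem 1.1]{ABZ} and in the blow-up criterion \cite[Theorem 1.3]{dPN}. It holds in both time directions, by reversibility.

\begin{prop}\label{cauchy}
Data $(\eta,\varphi)\in H^\infty\times H^\infty$ with $\inf(1+\eta)>0$ generate a local solution of \eqref{ww} which is smooth in time with values in $H^\infty\times H^\infty$. It can be continued as long as $1+\eta$ stays bounded away from zero and $(\eta,\p_x\varphi)$ stays bounded in $H^4\times H^2$.
\end{prop}

\section{Interaction of the two solitary waves}\label{serr}

A translation in $(t,x)$ will restore $h$ at the end. Until then we take $h=0$ and $t\geq1$, and we write
$$
M=(\eta_M,u_M)=Q_1+Q_2,\qquad Q_j=(\eta_j,u_j)=Q_{c_j}(x-c_jt).
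$$
A subscript $j$ or $M$ means that a quantity is computed from $Q_j$ or $M$. By \eqref{ham},
\begin{equation}\label{sol}
\na E(Q_j)=c_jSQ_j,\qquad\text{that is,}\qquad B_j=c_ju_j,\quad K[\eta_j]u_j=c_j\eta_j .
\end{equation}
Fix a smooth nondecreasing function $\bc_0$, equal to $c_1$ on a neighborhood of $(-\infty,c_1]$ and to $c_2$ on a neighborhood of $[c_2,\infty)$. We define a speed function and two symmetric operators by
$$
\bc(t,x)=\bc_0(x/t),\qquad\Lambda=D\na E(M),\qquad L=\Lambda-\bc S .
$$
Call a function $R(t,x)$ \emph{negligible} if $|\p_{t,x}^\alpha R(t)|_{L^2}\leq C_\alpha e^{-\delta_\alpha t}$ for every $\alpha$, with $\delta_\alpha>0$. By interpolation on the strips $[t,t+1]\times\R$, it is enough to check this for $\alpha=0$, provided that all the derivatives of $R$ are bounded in $L^2$.

\begin{prop}\label{err}
The functions
$$
K[\eta_M]u_j-c_j\eta_j,\qquad v_M-v_1-v_2,\qquad Z_M-Z_1-Z_2,
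$$
$$
R:=\na E(M)-\sum_jc_jSQ_j,\qquad\na E(M)-\bc SM,\qquad L\p_xQ_j
$$
are negligible.
\end{prop}

We first compare the stream functions. Let $\Psi_j=\Psi[\eta_j,u_j]$.

\begin{lem}\label{stream}
We have $|\na\tilde\Psi_j|\leq Ce^{-\delta|x-c_jt|}$. Moreover, if $|\eta|\leq1/2$ and $\eta_x$ is bounded, then
\begin{equation}\label{compare}
\|\na(\tilde\Psi[\eta,u_j]-\tilde\Psi_j)\|_{L^2(\cS)}\leq C\big(|\eta-\eta_M|_{H^1}+e^{-\delta t}\big),
\end{equation}
where $\delta$ does not depend on $\eta$, and $C$ depends on $\eta$ only through a bound for $|\eta_x|_{L^\infty}$.
\end{lem}

\begin{proof}
Center the wave $Q_j$ at $x=0$. Its complex velocity $f=\Phi_x-i\Phi_z$ is holomorphic, bounded, and real on the bottom. It extends by reflection to $\{|z+1|<1+\eta_j\}$. On the boundary of this domain $|f|=|v_j+iZ_j|\leq Ce^{-\delta|x|}$, by \eqref{vZ} and $G[\eta_j]\varphi_j=-c_j\p_x\eta_j$. The Phragm\'en-Lindel\"of principle, applied to $e^{\pm\delta(x+iz)}f$, gives the first claim.

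By \eqref{flat}, the difference $\phi=\tilde\Psi[\eta,u_j]-\tilde\Psi_j$ satisfies
$$
\int_\cS P[\eta]\na\phi\cdot\na\phi=\int_\cS(P[\eta_j]-P[\eta])\na\tilde\Psi_j\cdot\na\phi .
$$
Now $|P[\eta_j]-P[\eta]|\lesssim|\eta-\eta_j|+|\p_x(\eta-\eta_j)|$ and $\eta-\eta_j=(\eta-\eta_M)+\eta_{3-j}$. Since the product $e^{-\delta|x-c_1t|}e^{-\delta|x-c_2t|}$ is exponentially small in $L^2$, we obtain \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{err}]
All the derivatives of these functions are bounded in $L^2$, by Proposition~\ref{DN}. For the first function, we use \eqref{compare} with $\eta=\eta_M$ and take the trace. It follows that $G[\eta_M]\varphi_M-\sum_jG[\eta_j]\varphi_j$ is negligible. Next, each of $v$, $Z$, $B$ is a smooth pointwise function $F$ of $(\eta,\eta_x,\eta_{xx},u,G[\eta]\varphi)$ with $F(0)=0$, and $|F(a+a')-F(a)-F(a')|\lesssim|a||a'|$ on bounded sets. Together with \eqref{sol}, this treats $v_M$, $Z_M$ and $R$. Finally, $(\bc-c_j)Q_j$ and $(\bc-c_j)\p_xQ_j$ are negligible, and
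$$
(\p_t+c_{3-j}\p_x)R=(c_{3-j}-c_j)(\Lambda-c_jS)\p_xQ_j .
$$
This gives the last two claims.
\end{proof}

\section{Coercivity near a sum of solitary waves}\label{scoer}

\begin{prop}\label{coer}
If $\eps^*$ is small enough, then for all large $t$ and all $V=(V_1,V_2)\in X^0$,
$$
(LV,V)\geq C^{-1}|V|_{X^0}^2-C\sum_{j=1,2}\big((V,SQ_j)^2+(V_1,\p_x\eta_j)^2\big).
$$
\end{prop}

\subsection{Reduction to a local quadratic form}
Here $\eta,\gamma,v,Z,K$ are those of $M$, and $\zeta=V_1$. Substituting $V_2=w+\p_x(Z\zeta)$ in \eqref{hess} and integrating by parts, we find
$$
(LV,V)=\int\Big(b\gamma^3\zeta_x^2+\big(1-(\bc-v)Z_x+\bc_xZ\big)\zeta^2-2(\bc-v)\zeta w+wKw\Big)dx .
$$
Let us set
$$
k=\frac{\bc-v}{1+\eta},\qquad\phi=(z+1)k\zeta,\qquad\Xi=\Psi[\eta,w]-\phi .
$$
Since $\phi|_\Gamma=(\bc-v)\zeta$, the definition \eqref{weak} gives
$$
\|\na\Xi\|_{L^2}^2=(Kw,w)-2(w,(\bc-v)\zeta)+\int\Big((1+\eta)k^2\zeta^2+\frac{(1+\eta)^3}3\big(\p_x(k\zeta)\big)^2\Big)dx .
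$$
After one more integration by parts we arrive at the identity
\begin{equation}\label{square}
(LV,V)=\|\na\Xi\|_{L^2}^2+\int(a_1\zeta_x^2+a_0\zeta^2)\,dx,
\end{equation}
where
$$
a_1=b\gamma^3-\tfrac13(1+\eta)^3k^2,\qquad
a_0=1-(1+\eta)k^2-(\bc-v)Z_x+\bc_xZ+\tfrac13k\,\p_x\big((1+\eta)^3k_x\big).
$$

\subsection{The case of one wave}
Let $a_1^j,a_0^j$ be given by the same formulas with $(Q_j,c_j)$ in place of $(M,\bc)$, and let
$$
p_j=(2c_j-v_j)u_j-c_jZ_j\p_x\eta_j .
$$

\begin{lem}\label{one}
If $\eps_j$ is small enough, there is $C$ such that for all $\zeta\in H^1$,
$$
\int(a_1^j\zeta_x^2+a_0^j\zeta^2)\,dx\geq C^{-1}|\zeta|_{H^1}^2-C(\zeta,\p_x\eta_j)^2-\frac{(\zeta,p_j)^2}{16\,|u_j|_{L^2}^2}.
$$
\end{lem}

\begin{proof}
Let $q(x)=\sech^2(x/2)$. The stability theory of the KdV soliton \cite{W,BSS} provides a constant $C_0$ such that
\begin{equation}\label{kdv}
\int\big(\zeta_x^2+(1-3q)\zeta^2\big)dx\geq C_0^{-1}|\zeta|_{H^1}^2-C_0\big((\zeta,q)^2+(\zeta,q')^2\big),\qquad\zeta\in H^1 .
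\end{equation}
We drop the index $j$ and center the wave at $0$. By Theorem~\ref{thAK}, $\eta$ and $u$ are $O(\eps^2e^{-d\eps|x|})$, and each derivative gains a factor $\eps$. Thus $Z=\gamma^2(u-c)\eta_x=O(\eps^3e^{-d\eps|x|})$. The relation $B=cu$ then shows that $cu$, $cv$ and $p/2$ are all equal to $\eta+O(\eps^4e^{-d\eps|x|})$. Consequently
$$
a_1=\beta-\tfrac13+O(\eps^2),\qquad a_0=1-\frac{(c-v)^2}{1+\eta}+O(\eps^4)=\eps^2+3\eta+O(\eps^4).
$$
Pass to the variable $\tilde x=\eps x/\sqrt{\beta-1/3}$, rescaling $\zeta$ so as to preserve its $L^2$ norm. As $\eps\to0$, the coefficients of our form, divided by $\eps^2$, converge uniformly to those of \eqref{kdv}. Moreover $-p/(2\eps^2)\to q$ and $-\eps^{-2}\p_{\tilde x}\eta\to q'$ in $L^2(d\tilde x)$. The inequality \eqref{kdv} survives these perturbations, with $2C_0$ in place of $C_0$. In the original variable this yields
$$
\int(a_1\zeta_x^2+a_0\zeta^2)\,dx\geq C_1^{-1}\eps^2|\zeta|_{H^1}^2-C_1\eps^2\Big(\frac{(\zeta,p)^2}{|p|_{L^2}^2}+\frac{(\zeta,\eta_x)^2}{|\eta_x|_{L^2}^2}\Big),
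$$
with $C_1$ independent of $\eps$. For small $\eps$ we have $C_1\eps^2\leq1/16$ and $|p|_{L^2}\geq|u|_{L^2}$.
\end{proof}

This lemma determines $\eps^*$. From now on, constants may depend on $c_1$ and $c_2$.

\subsection{Proof of Proposition~\ref{coer}}
Here $o(1)$ refers to $t\to\infty$. Choose smooth functions $\chi_0,\chi_1,\chi_2$ of $x/t$ with $\sum\chi_i^2=1$, such that for $j=1,2$ the function $\chi_j$ equals $1$ for $x/t$ near $c_j$ and has compact support in the interior of $\{\bc=c_j\}$. Then
$$
\int(a_1\zeta_x^2+a_0\zeta^2)=\sum_{i=0}^2\int\big(a_1(\p_x(\chi_i\zeta))^2+a_0(\chi_i\zeta)^2\big)+O(t^{-2})|\zeta|_{L^2}^2 .
$$
By Proposition~\ref{err}, $(a_1,a_0)=(a_1^j,a_0^j)+o(1)$ on the support of $\chi_j$ for $j=1,2$. On the support of $\chi_0$ we have $a_1=b-\bc^2/3+o(1)$ and $a_0=1-\bc^2+o(1)$. Both have a positive lower bound, since $\bc^2\leq\max c_j^2<1$. Hence \eqref{square} and Lemma~\ref{one} give, for large $t$,
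\begin{equation}\label{almost}
(LV,V)\geq\|\na\Xi\|_{L^2}^2+C^{-1}|\zeta|_{H^1}^2-\sum_{j=1,2}\Big(C(\zeta,\p_x\eta_j)^2+\frac{(\zeta,p_j)^2}{16\,|u_j|_{L^2}^2}\Big).
\end{equation}
We have removed $\chi_j$ from the scalar products, at the cost of $o(1)|\zeta|_{L^2}^2$.

It remains to estimate $(\zeta,p_j)$. Since $Ku_j-c_j\eta_j$ is negligible and $Kw=\Xi|_\Gamma+(\bc-v)\zeta$,
\begin{align*}
c_j(V,SQ_j)&=c_j(\zeta,u_j-Z\p_x\eta_j)+(Kw,u_j)+o(1)|V|_{X^0}\\
&=(\zeta,p_j)+(\Xi|_\Gamma,u_j)+o(1)|V|_{X^0}.
\end{align*}
The depth is at most $3/2$, so $\big|\Xi|_\Gamma\big|_{L^2}^2\leq\frac32\|\na\Xi\|_{L^2}^2$. Therefore
$$
\frac{(\zeta,p_j)^2}{|u_j|_{L^2}^2}\leq3\|\na\Xi\|_{L^2}^2+C(V,SQ_j)^2+o(1)|V|_{X^0}^2 .
$$
When this is inserted in \eqref{almost}, more than half of $\|\na\Xi\|_{L^2}^2$ is left. Finally, \eqref{Kequiv} gives
$$
|V|_{X^0}\lesssim|\zeta|_{H^1}+|w|_{H^{-1/2}}\lesssim|\zeta|_{H^1}+\|\na\Xi\|_{L^2},
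$$
and Proposition~\ref{coer} follows.\qed

\section{The estimate in the energy space}\label{slow}

We fix $\rho>0$ so small that the following quantities, which depend only on the two waves, are $O(e^{-3\rho t})$:
\begin{itemize}
\item the $H^1$ norms of the functions in Proposition~\ref{err}, and the term $e^{-\delta t}$ in \eqref{compare};
\item the $L^2$ norms, over the region $\{\bc\neq c_j\}$, of $\na\tilde\Psi_j$ and of $\p_x^kQ_j$ for $k\leq2$.
\end{itemize}
We also fix an integer $m\geq\max(s,8)$ and put $n=m+\frac52$, so that $X^n=H^{m+7/2}\times H^{m+2}$.

In this section and the next, $U=M+V$ is a smooth $H^\infty$-valued solution of \eqref{ham} on an interval $[T_*,T]$, and we assume that
\begin{equation}\label{final}
|V(T)|_{X^n}\leq e^{-3\rho T},
\end{equation}
\begin{equation}\label{boot}
|V(t)|_{X^0}\leq e^{-\rho t},\qquad|V(t)|_{X^n}\leq1,\qquad t\in[T_*,T].
\end{equation}
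We suppose $T_*\geq T_1$, where $T_1$ is so large that Proposition~\ref{coer} applies and that \eqref{boot} implies $|\eta|\leq1/3$. \emph{All the constants are independent of $T_*$, $T$ and $U$.} By interpolation,
\begin{equation}\label{interp}
|V(t)|_{X^r}\lesssim e^{-(1-r/n)\rho t},\qquad0\leq r\leq n .
\end{equation}

\begin{prop}\label{low}
Under \eqref{final} and \eqref{boot}, we have $|V(t)|_{X^0}\leq Ct^{-1/2}e^{-\rho t}$ on $[T_*,T]$.
\end{prop}

\begin{proof}
Step 1. Taylor expansions. By \eqref{interp} with $r=5/2$, we have $|V|_{H^3\times H^2}\lesssim e^{-3\rho t/4}$. Propositions~\ref{DN} and~\ref{err} then give
\begin{equation}\label{taylor}
\na E(U)=\sum_jc_jSQ_j+\Lambda V+N,\qquad|N|_{L^2}\lesssim e^{-3\rho t/2},
\end{equation}
so that
\begin{equation}\label{eqV}
\p_tV=-\p_xS(\Lambda V+N).
\end{equation}
In the same way, the functional $\cE(t,U)=E(U)-\int\bc\,\eta u\,dx$ satisfies
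\begin{equation}\label{taylorE}
\cE(t,U)-\cE(t,M)=\tfrac12(LV,V)+O(e^{-9\rho t/4}).
\end{equation}

\smallskip\noindent
Step 2. Almost conservation of $\cE$. By the conservation of energy and \eqref{mom},
$$
\frac d{dt}\cE(t,U)=-\int(\bc_t\,\eta u+\bc_x\cJ)\,dx .
$$
The derivatives of $\bc$ are $O(1/t)$ and vanish outside $\Sigma=\{c_1<\bc<c_2\}$, where both waves are $O(e^{-3\rho t})$ in $H^1$. In particular $\bc_t\eta$ and $\bc_x\eta$ are $O(t^{-1}e^{-\rho t})$ in $H^1$. On the other hand, $u-u_M$ and $B-\sum c_ju_j$ are $O(e^{-\rho t})$ in $H^{-1}$, by \eqref{taylor} and the boundedness of the form \eqref{hess}. The terms $\bc_t\eta u$ and $\bc_x\eta B$ thus contribute $O(t^{-1}e^{-2\rho t})$.

The other terms of $\cJ$ are bounded by $C\big(\eta^2+\eta_x^2+\int_0^1|\na\tilde\Psi[\eta,u]|^2dz\big)$. We write
$$
\tilde\Psi[\eta,u]=\tilde\Psi[\eta,V_2]+\sum_j\big(\tilde\Psi[\eta,u_j]-\tilde\Psi_j\big)+\sum_j\tilde\Psi_j .
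$$
Then \eqref{Kequiv} and \eqref{compare} show that the integral of this bound over $\Sigma$ is $O(e^{-2\rho t})$. Hence $\frac d{dt}\cE(t,U)=O(t^{-1}e^{-2\rho t})$. Moreover
$$
\frac d{dt}\cE(t,M)=(\na E(M)-\bc SM,\p_tM)-\int\bc_t\,\eta_Mu_M\,dx=O(e^{-3\rho t}).
$$
Integrating from $t$ to $T$, and using \eqref{final} and \eqref{taylorE}, we get
\begin{equation}\label{LVV}
(LV,V)\leq Ct^{-1}e^{-2\rho t}.
\end{equation}

\smallskip\noindent
Step 3. The remaining directions. Let $\phi$ be $SQ_j$ or $(\p_x\eta_j,0)$. Since $\p_t\phi=-c_j\p_x\phi$, the equation \eqref{eqV} gives
\begin{equation}\label{ode}
\frac d{dt}(V,\phi)=(LV,S\p_x\phi)+O(e^{-3\rho t/2}).
\end{equation}
For $\phi=SQ_j$, the first term on the right is $(V,L\p_xQ_j)=O(e^{-3\rho t})$. After integration, $(V,SQ_j)=O(e^{-3\rho t/2})$. Now set
$$
W=V-\sum_j\tau_j\p_xQ_j,\qquad\tau_j=\frac{(V_1,\p_x\eta_j)}{|\p_x\eta_j|_{L^2}^2}.
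$$
We have $(\p_xQ_j,SQ_j)=\int\p_x(\eta_ju_j)=0$, and the scalar products involving two different waves are $O(e^{-3\rho t})$. So $(W,SQ_j)$ and $(W_1,\p_x\eta_j)$ are $O(e^{-3\rho t/2})$. Since $LW-LV=O(e^{-3\rho t})$ in $H^1$, Proposition~\ref{coer} and \eqref{LVV} yield
$$
|W|_{X^0}\lesssim t^{-1/2}e^{-\rho t}.
$$
Finally, \eqref{ode} with $\phi=(\p_x\eta_j,0)$ gives $|\tau_j'|\lesssim|W|_{X^0}+e^{-3\rho t/2}$. Integrating from $t$ to $T$, we obtain $|\tau_j|\lesssim t^{-1/2}e^{-\rho t}$, which completes the proof.
\end{proof}

\section{The higher-order estimate}\label{shigh}

\begin{prop}\label{high}
Under \eqref{final} and \eqref{boot}, we have $|V(t)|_{X^n}\leq Ce^{-\delta t}$ on $[T_*,T]$.
\end{prop}

We write $O(H^r)$ for a function which is bounded in $H^r(\R)$ uniformly in $t$, $T_*$, $T$ and $U$. We parametrize the surface by $\Gamma(x)=x+i\eta(x)$, and we set
$$
\theta=\arctan\eta_x,\qquad\dl=\gamma\p_x,\qquad d\ell=\gamma^{-1}dx,\qquad D_t=\p_t+v\p_x,
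$$
$$
\bv=v+iZ,\qquad\mu=\sigma+i\omega=e^{-i\theta}\dl\bv,\qquad\nu=(\dl-i\kappa)\mu,\qquad\lambda=\re\nu,
$$
where $\sigma$ and $\omega$ are real. Thus $\dl\Gamma=e^{i\theta}$, $\dl\theta=\kappa$ and $D_t\Gamma=\bv$. The commutator $[D_t,\dl]$ is a real function times $\dl$. Applying it to $\Gamma$, we find
\begin{equation}\label{kin}
[D_t,\dl]=-\sigma\dl,\qquad D_t\theta=\omega .
\end{equation}
It follows that
\begin{equation}\label{kin2}
D_t\kappa=\dl\omega-\sigma\kappa=\im\nu,\qquad\frac d{dt}\int F\,d\ell=\int(D_tF+\sigma F)\,d\ell .
\end{equation}
By \eqref{boot} and Proposition~\ref{DN},
$$
\theta,\ \gamma-1=O(H^{m+\frac52}),\qquad\bv=O(H^{m+2}),\qquad\kappa=O(H^{m+\frac32}),\qquad\mu=O(H^{m+1}).
$$
The equation \eqref{ham} shows that $\p_tU$ is bounded in $H^{m+3/2}\times H^{m+1/2}$. Hence Proposition~\ref{DN} with $r=m+\frac12$ also gives $D_t\bv=O(H^{m+1/2})$.

\subsection{The Hilbert transform}
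Let $\cH F(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{F(x')}{x-x'}dx'$. This operator is skew-adjoint, $\cH^2=-1$ and $\cH\p_x=|D|$. The kernel of $\pi[a,\cH]$ is
$$
a^\sharp(x,x')=\frac{a(x)-a(x')}{x-x'} .
$$
Its Fourier transform is a constant multiple of $(\sgn\xi+\sgn\xi')\hat a(\xi+\xi')$, and $|\xi|+|\xi'|=|\xi+\xi'|$ on the support of this function. By Plancherel's theorem,
\begin{equation}\label{comm}
\big\|\p_x^j[a,\cH]\p_x^k\big\|_{L^2\to L^2}\leq\|\p_x^j\p_{x'}^ka^\sharp\|_{L^2(\R^2)}\leq C\big||D|^{j+k+\frac12}a\big|_{L^2}.
\end{equation}
When $j+k\geq1$, only $a_x$ is involved, and $a$ need not decay at infinity.

Let $f=\Phi_x-i\Phi_z$ and $F_k=\overline{f^{(k)}\circ\Gamma}$, so that $F_0=\bv$ and $\dl F_k=e^{-i\theta}F_{k+1}$. In particular $F_1,F_2,F_3$ are $O(L^2)$.

\begin{lem}\label{hol}
Let $F=\sum_{k=1}^3a_kF_k$, where each $a_k$ is the sum of a fixed constant and a term $O(H^{m+3/2})$. Then $\im F=\cH\re F+O(H^{m+1})$.
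\end{lem}

\begin{proof}
We show that $(1-i\cH)F=O(H^{m+1})$; the claim is the imaginary part of this relation. By \eqref{comm}, $[a_k,\cH]F_k=O(H^{m+1})$, so we may suppose that $F=F_k$. The $L^2$ bound is clear, and only the derivatives have to be estimated.

Extend $f^{(k)}$ by reflection in the bottom. Cauchy's formula on the doubled domain gives, for $\psi=\overline{F_k}$,
$$
\pi i\,\psi(x)=\mathrm{p.v.}\!\int\frac{\Gamma'(x')\psi(x')}{\Gamma(x)-\Gamma(x')}dx'-\int\frac{\overline{\Gamma'(x')\psi(x')}}{x-x'+i(2+\eta(x)+\eta(x'))}dx' .
$$
The $x$-derivatives of orders $1,\dots,m+1$ of the second kernel are $O((1+|x-x'|)^{-2})$, so they define bounded operators on $L^2$. The first kernel is
$$
\frac{\Gamma'(x')}{\Gamma(x)-\Gamma(x')}=\frac1{x-x'}-\frac{i\p_{x'}\eta^\sharp}{1+i\eta^\sharp}.
$$
By \eqref{comm}, the real function $\eta^\sharp$ is bounded in $H^{m+3}(\R^2)$, so the last term is bounded in $H^{m+2}(\R^2)$. Thus $i\psi-\cH\psi=O(H^{m+1})$, and it remains to take complex conjugates.
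\end{proof}

\subsection{The system for the curvature}
Neither $\dl\kappa$ nor $\lambda$ contains a time derivative, so both can be computed from $M(t)$ as well as from $U(t)$. For $0\leq k\leq m$ we set
$$
y_k=\dl^k\big(\dl\kappa-(\dl\kappa)_M\big)=O(H^{m-k+\frac12}),\qquad w_k=\dl^k(\lambda-\lambda_M)=O(H^{m-k}),
$$
where the outer derivatives $\dl^k$ are those of $U$. In the next lemma, the remainders are half a derivative smoother than the unknowns.

\begin{lem}\label{system}
For $0\leq k\leq m$,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
D_ty_k+(k+4)\sigma y_k&=\cH(\dl w_k-3\omega y_k)+O(H^{m-k+1}),\\
D_tw_k+(k+3)\sigma w_k&=b\,\dl^2y_k+3\omega\cH w_k+O(H^{m-k+\frac12}).
\end{aligned}
\right.
\end{equation}
\end{lem}

\begin{proof}
We begin with $k=0$. The functions $(\dl\kappa)_M$ and $\lambda_M$, with their time derivatives, are bounded in every Sobolev space, so they only contribute to the remainders. It is therefore enough to prove \eqref{sys} for the pair $(\dl\kappa,\lambda)$.

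Differentiating $\mu=e^{-2i\theta}F_1$, we get
\begin{align*}
\nu&=e^{-3i\theta}F_2-3i\kappa e^{-2i\theta}F_1,\\
\dl\nu+3i\mu\,\dl\kappa&=e^{-4i\theta}F_3-6i\kappa e^{-3i\theta}F_2-6\kappa^2e^{-2i\theta}F_1 .
\end{align*}
Lemma~\ref{hol} applies to both lines. Since $\nu=\lambda+iD_t\kappa$, it gives
\begin{equation}\label{imnu}
\im\nu=\cH\lambda+O(H^{m+1})
\end{equation}
and
$$
\dl D_t\kappa+3\sigma\dl\kappa=\cH(\dl\lambda-3\omega\dl\kappa)+O(H^{m+1}).
$$
By \eqref{kin}, the latter is the first equation of \eqref{sys}.

For the second equation, \eqref{B} gives $D_t\varphi=\frac12|\bv|^2-\eta+b\kappa$. We apply $\dl$, and use \eqref{kin} and $\dl\varphi=\re(e^{-i\theta}\bv)$. The term $\re(\bv\,\overline{\dl\bv})$ appears on both sides and cancels, which leaves
$$
\re\ba=b\,\dl\kappa,\qquad\text{where}\quad\ba:=e^{-i\theta}(D_t\bv+i)=i+O(H^{m+\frac12}).
$$
By \eqref{kin} and \eqref{kin2},
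$$
D_t\mu=(\dl+i\kappa)\ba-\mu^2,\qquad D_t\nu=(\dl-i\kappa)D_t\mu-\sigma\dl\mu-i\mu\im\nu .
$$
The operator $(\dl-i\kappa)(\dl+i\kappa)=\dl^2+i(\dl\kappa)+\kappa^2$ has no first-order term. As $\dl\mu=\nu+O(H^{m+1})$, we obtain
$$
D_t\nu=\dl^2\ba-(2\mu+\sigma)\nu-i\mu\im\nu+O(H^{m+\frac12}).
$$
The real part of this relation is
$$
D_t\lambda=b\,\dl^3\kappa-3\sigma\lambda+3\omega\im\nu+O(H^{m+\frac12}),
$$
and \eqref{imnu} completes the case $k=0$.

To pass from $k<m$ to $k+1$, apply $\dl$ to \eqref{sys}. By \eqref{kin}, the coefficients of $\sigma$ increase by one. The terms in which $\dl$ falls on $\sigma$ or $\omega$ are $O(H^{m-k})$. Finally, $[\dl,\cH]=[\gamma,\cH]\p_x$ maps $L^2$ to $H^{m+1}$ by \eqref{comm}, and it acts on $\dl w_k-3\omega y_k$ and on $w_k$, which are $O(L^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{high}}
Let $y=y_m=O(H^{1/2})$ and $w=w_m=O(L^2)$. By Proposition~\ref{DN} and \eqref{interp}, $y_0$ and $w_0$ are exponentially small in $L^2$. By interpolation they are exponentially small in $H^m$ and $H^{m-1/2}$ respectively. Hence
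\begin{equation}\label{small}
|y|_{L^2}+|w|_{H^{-1/2}}\lesssim e^{-\delta t}.
\end{equation}
We write $\approx$ for equality up to $O(e^{-\delta t})$. The remainders in \eqref{sys} with $k=m$ are $O(H^1)$ and $O(H^{1/2})$. Below, the first is paired with $|D|y$ or $w$, and the second with $w$ or $\cH y$. By \eqref{small}, all these contributions are $\approx0$. Moreover, the identity $\int aF\cH F=\frac12\int F[a,\cH]F$, together with \eqref{comm} and \eqref{small}, shows that
\begin{equation}\label{skew}
\int a\,y_x\cH y_x\,dx\approx0,\qquad\int a\,w\cH w\,dx\approx0
\end{equation}
whenever $a$ is bounded and $a_x=O(H^2)$.

\smallskip\noindent
Step 1. The energy. Let
$$
E_m=\frac b2\int y|D|y\,dx+\frac12\int w^2d\ell .
$$
By \eqref{kin2},
$$
E_m'=b\int(D_ty-vy_x)\cH y_x\,dx+\int\Big(wD_tw+\frac\sigma2w^2\Big)d\ell .
$$
We insert \eqref{sys}. The leading terms cancel, since
$$
\int\cH\dl w\,\cH y_x\,dx=\int\dl w\,\dl y\,d\ell=-\int w\,\dl^2y\,d\ell .
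$$
The terms $vy_x\cH y_x$ and $\omega w\cH w$ are covered by \eqref{skew}, and $\int\cH(\omega y)\cH y_x\,dx=-\frac12\int\omega_xy^2dx\approx0$. We are left with
\begin{equation}\label{dE}
E_m'\approx-(m+4)b\int\sigma\,y|D|y\,dx-\Big(m+\frac52\Big)\int\sigma w^2d\ell .
\end{equation}

\smallskip\noindent
Step 2. Local smoothing. With a constant $A_0$ to be chosen, let
$$
A=A_0\sum_{j=1,2}\arctan(x-c_jt),\qquad I=\int A\,w\,\cH y\,d\ell .
$$
By \eqref{small}, $I\approx0$. Let us compute $I'$ from \eqref{kin2}, \eqref{sys} and $D_t\cH y=\cH D_ty+[v,\cH]y_x$. Apart from the remainders and the two leading terms, everything is bounded by $C|w|_{L^2}|y|_{L^2}\approx0$. Thus
\begin{align*}
I'&\approx\int A\big(b\,\dl^2y\,\cH y-w\,\dl w\big)d\ell\\
&=-b\int(\dl A)\,y_x\cH y\,dx-b\int A\gamma\,y_x\cH y_x\,dx+\frac12\int(\dl A)w^2d\ell\\
&\approx b\int(\dl A)\,y|D|y\,dx+\frac12\int(\dl A)w^2d\ell,
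\end{align*}
where the last line uses an integration by parts and \eqref{skew}. Adding \eqref{dE}, we get
\begin{equation}\label{dEI}
(E_m+I)'\approx b\int r_1\,y|D|y\,dx+\int r_2\,w^2d\ell,
\end{equation}
with $r_1=\dl A-(m+4)\sigma$ and $r_2=\frac12\dl A-(m+\frac52)\sigma$.

By \eqref{interp} and Propositions~\ref{DN} and~\ref{err}, $\bv-\bv_1-\bv_2$ is exponentially small in $W^{1,\infty}$. Therefore
$$
|\sigma|\leq\gamma|\bv_x|\leq C\gamma\sum_j\frac1{1+(x-c_jt)^2}+Ce^{-\delta t},
$$
and we can fix $A_0$ so that $r_1,r_2\geq-Ce^{-\delta t}$. We now use the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC},
$$
2y|D|y-|D|(y^2)=\frac1\pi\int y^\sharp(x,x')^2\,dx'\geq0 .
$$
Multiplying it by $r_1+Ce^{-\delta t}\geq0$ and integrating, we obtain
$$
\int r_1\,y|D|y\,dx\geq\frac12\int y^2\,|D|r_1\,dx-Ce^{-\delta t}|y|_{H^{1/2}}^2 .
$$
The right-hand side is $\approx0$, because $r_1=O(H^2)$. Hence \eqref{dEI} gives $(E_m+I)'\geq-Ce^{-\delta t}$. By \eqref{final} and Proposition~\ref{DN}, $E_m(T)\lesssim e^{-6\rho T}$. Integrating from $t$ to $T$, and recalling that $I\approx0$, we conclude that
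\begin{equation}\label{top}
|y(t)|_{H^{1/2}}+|w(t)|_{L^2}\lesssim e^{-\delta t}.
\end{equation}

\smallskip\noindent
Step 3. Return to $V$. Applying $\dl$ to $\gamma u=\re(e^{-i\theta}\bv)$, we get $\sigma=\gamma^2u_x+O(H^{m+3/2})$. Hence
$$
\lambda=\dl\sigma+\kappa\omega=\gamma^3u_{xx}+O(H^{m+\frac12}),\qquad\dl\kappa=\gamma^4\eta_{xxx}+O(H^{m+\frac32}).
$$
Since $M$ is bounded in $H^\infty$, it follows that
$$
\p_x^{m+3}V_1=\gamma^{-m-4}y+O(H^1),\qquad\p_x^{m+2}V_2=\gamma^{-m-3}w+O(H^{\frac12}).
$$
Take the scalar product of each relation with its left-hand side, in $H^{1/2}$ for the first and in $L^2$ for the second. As $|V|_{X^n}\leq1$, this gives
$$
|V|_{X^n}^2\lesssim|y|_{H^{1/2}}+|w|_{L^2}+|V|_{X^{n-1/2}} .
$$
Proposition~\ref{high} now follows from \eqref{top} and \eqref{interp}.\qed

\section{Proof of Theorem~\ref{main}}\label{send}

\noindent
Step 1. Backward solutions. Choose $T_0\geq T_1$ so that, for $t\geq T_0$, the bounds in Propositions~\ref{low} and~\ref{high} are at most $\frac12e^{-\rho t}$ and $\frac12$ respectively. Let $T>T_0$. By removing from $u_M(T)$ the frequencies in a small neighborhood of $0$, we find $\varphi^T\in H^\infty$ such that
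$$
|\p_x\varphi^T-u_M(T)|_{H^{m+2}}\leq e^{-3\rho T}.
$$
The $L^2$ norm of $\varphi^T$ may be large, but it enters none of our estimates.

Solve \eqref{ww} backwards from the data $(\eta_M(T),\varphi^T)$ at time $T$, and let $U^T=(\eta^T,u^T)=M+V^T$ be the corresponding solution of \eqref{ham}. It satisfies \eqref{final}, and the inequalities \eqref{boot} are strict at $t=T$. On any interval $[T_*,T]\subset[T_0,T]$ where they hold, Propositions~\ref{low} and~\ref{high} improve them by a factor $2$. By continuity and Proposition~\ref{cauchy}, $U^T$ exists on $[T_0,T]$, and
\begin{equation}\label{unif}
|V^T(t)|_{X^n}\leq Ce^{-\delta t},\qquad T_0\leq t\leq T .
\end{equation}

\smallskip\noindent
Step 2. The limit $T\to\infty$. By \eqref{ham}, $\p_tV^T$ is bounded in $H^m\times H^m$. By Ascoli's theorem, along a sequence $T\to\infty$, $V^T$ converges in $H^m_{loc}$, locally uniformly in $t\geq T_0$. The limit $V$ satisfies \eqref{unif} for all $t\geq T_0$, and it is Lipschitz in time with values in $H^m\times H^m$. Let $(\eta,u)=M+V$.

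For fixed $t$, the functions $\tilde\Psi[\eta^T,u^T]$ are bounded in $H^1(\cS)$. Passing to the limit in \eqref{flat} with compactly supported test functions, we see that their only weak limit point is $\tilde\Psi[\eta,u]$. So $K[\eta^T]u^T$ converges weakly to $K[\eta]u$. Being bounded in $H^{m+3}$, it also converges in $H^m_{loc}$. We can thus pass to the limit in \eqref{B} and \eqref{ham}, and $(\eta,u)$ solves \eqref{ham} on $[T_0,\infty)$.

\smallskip\noindent
Step 3. The potential. By \eqref{unif} and Propositions~\ref{DN} and~\ref{err}, the function $B$ associated with $(\eta,u)$ satisfies $|B-\sum_jc_ju_j|_{H^m}\lesssim e^{-\delta t}$. Let $\varphi_M=\sum_j\varphi_{c_j}(x-c_jt)$, and define
$$
\varphi(t)=\varphi_M(t)+\int_t^\infty\Big(B-\sum_jc_ju_j\Big)(\tau)\,d\tau .
$$
Then $\p_t\varphi=-B$. Since $\p_x(B-\sum_jc_ju_j)=-\p_tV_2$ and $V_2(t)\to0$, we also have $\p_x\varphi=u$. Hence $(\eta,\varphi)$ solves \eqref{ww} on $[T_0,\infty)$. The difference $(\eta-\eta_M,\varphi-\varphi_M)$ is continuous and $O(e^{-\delta t})$ in $H^m\times H^m$, and $m\geq s$.

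Finally, let $h\geq(c_2-c_1)T_0$ and $t_0=h/(c_2-c_1)$. The substitution $(t,x)\mapsto(t+t_0,x+c_1t_0)$ preserves \eqref{ww}, and it turns $Q_{c_1}(x-c_1t)+Q_{c_2}(x-c_2t)$ into $Q_{c_1}(x-c_1t)+Q_{c_2}(x-h-c_2t)$. Therefore $(\eta,\varphi)(t+t_0,x+c_1t_0)$ has all the properties stated in Theorem~\ref{main}.\qed

\end{document}
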